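\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\leib}{\mathrm{Leib}}
\newcommand{\lie}{\mathrm{Lie}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CE}{\mathrm{C}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\dl}{\mathrm{d}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lf}{\mathfrak{L}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\ssf}{\mathfrak{s}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\zf}{\mathfrak{z}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\ov}{\overline}

\begin{document}

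\title[Periodicity, rationality, and transcendence]{Periodicity, rationality, and transcendence in Leibniz cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17A32; Secondary 17B56, 16E45}

\keywords{Leibniz cohomology, Chevalley-Eilenberg cohomology, truncated Weil algebra, periodic cohomology, Poincar\'e series, supersolvable Leibniz algebra}

\begin{abstract}
We attach to every finite-dimensional Leibniz algebra a finite-dimensional commutative cochain algebra, its truncated Weil algebra, and express Leibniz cohomology with arbitrary coefficients as a differential Tor over it. This has three main consequences. Over any field, a Leibniz algebra has periodic cohomology exactly when its truncated Weil algebra has the cohomology of a sphere, which solves a problem of Feldvoss and Wagemann. For a large class of Lie algebras in characteristic zero, including all parabolic and all positively graded ones, a closed formula gives all Leibniz Betti numbers in terms of Chevalley-Eilenberg Betti numbers. No such rational formula exists for solvable Leibniz algebras in general: we construct a supersolvable Leibniz algebra of dimension $36$ whose Poincar\'e series is transcendental.
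\end{abstract}


\maketitle


\section*{Introduction}


The Chevalley-Eilenberg complex of a finite-dimensional Lie algebra has finite length. The Leibniz complex \cite{LP1} does not, and this is the basic difficulty in computing Leibniz cohomology. The standard tools are the spectral sequences of Pirashvili \cite{P1}, which work very well for semi-simple Leibniz algebras \cite{FW1}. They have also been used by Biyogmam \cite{Bi} and Lodder \cite{Lo} to treat abelian extensions of simple Lie algebras. However, their second pages involve the cohomology that one wants to compute.

In \cite{FW2} Feldvoss and Wagemann turn to solvable Leibniz algebras and extend the vanishing theorems of Dixmier and Barnes to them. They show that the Leibniz cohomology of the one-dimensional Lie algebra has period two for all coefficients \cite[Theorem~4.3]{FW2}, and they ask for a characterization of all Leibniz algebras with periodic cohomology. They also point out the lack of a non-vanishing criterion for supersolvable Leibniz algebras. Even for the two non-Lie Leibniz algebras of dimension two, the adjoint cohomology in degrees above two is left as a conjecture \cite[Examples C and D]{FW2}.

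The present paper approaches these questions through a single finite-dimensional object. For a Leibniz algebra $\lf$ with canonical Lie algebra $\gf$ we consider the \emph{truncated Weil algebra}
$$W=\Lambda\gf^*\otimes(\F\oplus\lf^*)\,,$$
in which $\lf^*$ has degree two and square zero. We prove that the Leibniz cohomology of a symmetric bimodule $M$ is the differential Tor of $\F$ and the Chevalley-Eilenberg complex of $M$ over $W$, with a similar statement for arbitrary bimodules (Theorem~\ref{model}). Leibniz Betti numbers thereby become Betti numbers of a module over a finite-dimensional commutative cochain algebra. One immediate consequence is that vanishing in $\dim\gf+1$ consecutive positive degrees forces vanishing in all higher degrees (Corollary~\ref{gap}).

Our first main result solves the periodicity problem over every field: $\lf$ has periodic cohomology if, and only if, $\HH^\bullet(W)$ is two-dimensional (Theorem~\ref{periodic}). The second is the formula
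$$\sum_{n\ge0}\dim\HL^n(\gf,M_s)\,t^n=\frac{p_M(t)}{p_\F(t)-t\,p_{\gf^*}(t)}\,,\qquad p_M(t):=\sum_{n\ge0}\dim\HH^n(\gf,M)\,t^n\,.$$
It holds in characteristic zero for every finite-dimensional module $M$ over a non-negatively graded Lie algebra $\gf$ whose component of degree zero is reductive, and it extends to hemi-semidirect products (Theorem~\ref{formula}). The third main result shows that general solvable Leibniz algebras behave quite differently. The Hilbert series of every quadratic algebra with symmetric relations is rationally related to the Poincar\'e series of an explicit supersolvable Leibniz algebra (Theorem~\ref{realization}). In particular, the latter can be transcendental (Corollary~\ref{transcendental}).

In the last section we prove the two conjectures from \cite{FW2} mentioned above. We also show that Pirashvili's conjectural characterization of semi-simple Lie algebras \cite{P2} does not extend to Leibniz algebras. For Lie algebras we do not settle that conjecture.

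Several ingredients come from elsewhere. For a Lie algebra, the spaces $\HH^{n+3}(W)$ are the spaces $\mathrm{HR}^n(\gf)$ in Pirashvili's spectral sequence (see \cite{P1} and \cite[Section~2]{FW1}); what we add is the use of the algebra $W$ and its modules. The description of Leibniz algebras by equivariant maps is due to Loday and Pirashvili \cite{LP2}, and our Cartan complexes are modules over the differential graded Lie algebra by which Mostovoy \cite{Mo} describes Leibniz cohomology. The construction in Section~\ref{weil} adapts the BRST model of equivariant cohomology \cite{Ka} and the Koszul duality of \cite{GKM}. The transcendental series itself comes from local algebra, where the first examples were found by Anick \cite{A}; we use one computed by L\"ofwall, Lundqvist, and Roos \cite{LLR}.

Our notation is that of \cite{FW2}. Leibniz algebras are left Leibniz algebras, and they are always non-zero and finite-dimensional. Modules may have any dimension, and the ground field $\F$ is arbitrary unless we say otherwise. We write $T$, $S$, and $\Lambda$ for tensor, symmetric, and exterior algebras. Tensor products of graded objects follow the Koszul sign rule, and $N[-k]^n:=N^{n-k}$.


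\section{Preliminaries}\label{prelim}


Let $\gf\ne0$ be a Lie algebra, let $\lf$ be a finite-dimensional $\gf$-module, and let $\pi:\lf\to\gf$ be a $\gf$-linear surjection onto the adjoint module. Then $xy:=\pi(x)\cdot y$ makes $\lf$ a Leibniz algebra and $\pi$ a homomorphism. Every Leibniz algebra arises in this way from its \emph{canonical Lie algebra} $\gf=\lf_\lie:=\lf/\leib(\lf)$, where $\leib(\lf)$ is the span of the squares. We make this choice of $\gf$ everywhere except in Section~\ref{supersolvable} and Proposition~\ref{acyclic}. In the first two sections $\pi$ is arbitrary, and we only consider $\lf$-bimodules whose left action factors through $\pi$. For $\gf=\lf_\lie$ this is no restriction \cite[Lemma~3.3]{F}.

A $\gf$-module $M$ gives rise to a symmetric bimodule $M_s$, with $m\cdot x=-x\cdot m$, and to an anti-symmetric bimodule $M_a$, with $m\cdot x=0$. For any bimodule $M$, the span $M_0$ of the elements $x\cdot m+m\cdot x$ is an anti-symmetric subbimodule, and $M_\sym:=M/M_0$ is symmetric \cite[Propositions 3.12 and 3.13]{F}.

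The Leibniz cohomology $\HL^\bullet(\lf,M)$ is the cohomology of the spaces $\CL^n(\lf,M):=\Hom_\F(\lf^{\otimes n},M)$ with the differential
\begin{align*}
(\dl f)(x_1,\dots,x_{n+1})={}&\sum_{j=1}^n(-1)^{j+1}x_j\cdot f(x_1,\dots,\hat x_j,\dots,x_{n+1})\\
&+(-1)^{n+1}f(x_1,\dots,x_n)\cdot x_{n+1}\\
&+\sum_{i<j}(-1)^if(x_1,\dots,\hat x_i,\dots,x_{j-1},x_ix_j,x_{j+1},\dots,x_{n+1})\,.
\end{align*}
For finite-dimensional $M$ its \emph{Poincar\'e series} is
$$P_{\lf,M}(t):=\sum_{n\ge0}\dim\HL^n(\lf,M)\,t^n\,.$$
For a $\gf$-module $M$, moving the last argument of a cochain into the coefficients gives isomorphisms
\begin{equation}\label{shift}
\CL^{n+1}(\lf,M_a)\cong\CL^n(\lf,\Hom_\F(\lf,M)_s)\qquad(n\ge0)
\end{equation}
that commute with $\dl$ (see \cite[Lemma 1.4]{FW1}). We denote the Chevalley-Eilenberg complex by $\CE(\gf,M)=\Lambda\gf^*\otimes M$ and its cohomology by $\HH^\bullet(\gf,M)$.

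By a \emph{Cartan complex} we mean a non-negatively graded cochain complex $N$ of $\gf$-modules, with action $\theta$, together with operators $\iota_x$ of degree $-1$ that depend linearly on $x\in\lf$ and satisfy
\begin{equation}\label{cartan}
\dl\iota_x+\iota_x\dl=\theta_{\pi(x)}\,,\qquad\theta_a\iota_x-\iota_x\theta_a=\iota_{a\cdot x}\qquad(a\in\gf,\ x\in\lf)\,.
\end{equation}
The operators $\iota_x$ are not required to anticommute.

For a bimodule $M$ let $\ov\CL(\lf,M)$ be the quotient of $\CL(\lf,M)$ by the subspace $M_0$ of $\CL^0(\lf,M)$. Its cohomology $\ov\HL{}^n(\lf,M)$ equals $\HL^n(\lf,M)$ if $n>0$ or if $M$ is symmetric.

\begin{lem}\label{leibcartan}
Let $M$ be an $\lf$-bimodule. Then $\ov\CL(\lf,M)$ is a Cartan complex, where $\theta$ is the natural action and $\iota_x$ inserts $x$ as the first argument. Moreover, there is an exact sequence of Cartan complexes
$$0\to\CL(\lf,\Hom_\F(\lf,M_0)_s)[-1]\to\ov\CL(\lf,M)\to\CL(\lf,M_\sym)\to0\,.$$
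\end{lem}

\begin{proof}
By \cite[(3.1) and (3.2)]{FW2}, the action commutes with $\dl$ and the first identity in \eqref{cartan} holds in positive degrees. In degree zero we have $\iota_x\dl m=-m\cdot x\equiv x\cdot m$ modulo $M_0$. The second identity is immediate from the definitions. The kernel of the map onto $\CL(\lf,M_\sym)$ is $\bigoplus_{n\ge1}\CL^n(\lf,M_0)$. It is identified with the first term by $(-1)^n$ times \eqref{shift}, where the shift changes the signs of $\dl$ and $\iota_x$.
\end{proof}

A \emph{cochain algebra} is a non-negatively graded differential algebra $B$ with $B^0=\F$. We write $B^+$ for its part of positive degree. It is \emph{commutative} if it is graded-commutative and its odd elements have square zero. All $B$-modules are differential graded. For a $B$-module $N$ with semi-free resolution $P$ one puts
$$\Tor^B(\F,N):=\HH^\bullet(\F\otimes_BP)\,.$$
We will use the following standard facts (see \cite[Sections 6 and 20]{FHT}). This graded space is unchanged by quasi-isomorphisms of modules and by restriction along quasi-isomorphisms of cochain algebras. It satisfies the K\"unneth formula. If $B$ is semi-free over a cochain subalgebra $B'$, then
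\begin{equation}\label{basechange}
\Tor^B(\F,B\otimes_{B'}N)\cong\Tor^{B'}(\F,N)\,.
\end{equation}
A semi-free resolution $B\otimes E$ of $N$ is \emph{minimal} if its differential takes values in $B^+\otimes E$, and then $E\cong\Tor^B(\F,N)$. Minimal resolutions exist if $B^1=0$ and $\HH^\bullet(N)$ is bounded below.


\section{The truncated Weil algebra of a Leibniz algebra}\label{weil}


Let $(e_a)$ be a basis of $\gf$ with dual basis $(\xi^a)$ and structure constants $f^c_{ab}$, and let $(l_i)$ be a basis of $\lf$ with dual basis $(v^i)$. The linear forms $u^a:=\xi^a\circ\pi$ on $\lf$ are linearly independent. Consider the graded algebra
$$W:=\Lambda\gf^*\otimes(\F\oplus\lf^*)=\CE(\gf,\F)\oplus\CE(\gf,\lf^*)[-2]\,,$$
where $\lf^*$ has degree two and $\lf^*\cdot\lf^*=0$. The Chevalley-Eilenberg differentials of the two summands form a derivation $\partial$ of $W$. Let $\kappa$ be the derivation of degree one with $\kappa(\xi^a)=u^a$ and $\kappa(\lf^*)=0$, and put $\dl_W:=\partial+\kappa$. Since
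$$\partial\kappa\xi^c=-\sum_{a,b}f^c_{ab}\,\xi^au^b=-\kappa\partial\xi^c$$
and $\kappa$ vanishes on the second summand, we have $\dl_W^2=0$. We call the commutative cochain algebra $W$ the \emph{truncated Weil algebra} of $\pi$. For $\gf=\lf_\lie$ we also write $W(\lf)$; this is a contravariant functor of $\lf$.

The algebra $W$ lives in degrees at most $\dim\gf+2$, its Euler characteristic is zero, and $\HH^1(W)=0$. Its cohomology is determined by the exact sequence
\begin{equation}\label{les}
\cdots\to\HH^n(W)\to\HH^n(\gf,\F)\stackrel{\kappa}{\to}\HH^{n-1}(\gf,\lf^*)\to\HH^{n+1}(W)\to\cdots\,.
\end{equation}
Every complex $\CE(\gf,M)$ is a $W$-module via the projection $W\to\CE(\gf,\F)$.

\begin{lem}\label{brst}
Let $N$ be a Cartan complex. Then $K(N):=W\otimes N$ is a semi-free $W$-module with the differential
$$D:=\dl_W\otimes1+1\otimes\dl+\sum_a\xi^a\otimes\theta_{e_a}-\sum_iv^i\otimes\iota_{l_i}\,,$$
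and $\F\otimes_WK(N)=N$. Moreover, $K(N)$ is quasi-isomorphic to a minimal semi-free module $W\otimes H$ with $H\cong\HH^\bullet(N)$ and $D(H)\subseteq W^{\ge2}\otimes H$.
\end{lem}

\begin{proof}
Write $D=D_0+\tau$, where $\tau$ consists of the two sums. By \eqref{cartan},
\begin{align*}
D_0\tau+\tau D_0&=\sum_a(\partial\xi^a+u^a)\otimes\theta_{e_a}-\sum_{a,i}\xi^a(e_a\cdot v^i)\otimes\iota_{l_i}-\sum_iv^i\otimes\theta_{\pi(l_i)}\,,\\
\tau^2&=\sum_{a<b}\xi^a\xi^b\otimes\theta_{[e_a,e_b]}-\sum_{a,i}\xi^av^i\otimes\iota_{e_a\cdot l_i}\,.
\end{align*}
No products $\iota_{l_i}\iota_{l_j}$ appear, because $v^iv^j=0$. The terms with coefficients in $\Lambda^2\gf^*$ cancel by the definition of $\partial$, those with coefficients in $\lf^*$ cancel by the definition of $u^a$, and the remaining ones cancel because $\sum_iv^i\otimes l_i$ is $\gf$-invariant. Hence $D^2=0$. Clearly $\F\otimes_WK(N)=N$.

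Choose a graded decomposition $N=H\oplus Y\oplus\dl Y$ with $\dl H=0$ and $\dl$ injective on $Y$. As $D\equiv\dl$ modulo the nilpotent ideal $W^+$, the graded module $K(N)$ is free on $H\oplus Y\oplus DY$. The submodule $W\otimes(Y\oplus DY)$ is semi-free and contractible. The quotient is $W\otimes H$, and there $D(H)\subseteq W^+\otimes H$. For $h\in H$ write
$$Dh\equiv\sum_a\xi^a\otimes h_a\pmod{W^{\ge2}\otimes H}\,.$$
The component of $D^2h$ in $\lf^*\otimes H$ is $\sum_au^a\otimes h_a$, so all $h_a$ vanish. Thus $D(H^n)\subseteq W^{\ge2}\otimes H^{<n}$. This shows that $W\otimes H$, and with it $K(N)$, is semi-free.
\end{proof}

For a bimodule $M$ we abbreviate $K(M):=K(\ov\CL(\lf,M))$.

\begin{thm}\label{model}
Let $M$ be an $\lf$-bimodule. Then the following statements hold:
\begin{enumerate}
\item[{\rm (a)}] $\ov\HL{}^\bullet(\lf,M)\cong\Tor^W(\F,K(M))$, naturally in $M$.
\item[{\rm (b)}] If $M$ is symmetric, then there is a quasi-isomorphism of $W$-modules $K(M)\to\CE(\gf,M)$, and hence
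$$\HL^\bullet(\lf,M)\cong\Tor^W(\F,\CE(\gf,M))\,.$$
\item[{\rm (c)}] In general, there is an exact sequence $0\to K'\to K(M)\to K''\to0$ of $W$-modules in which $K'$ is quasi-isomorphic to $\CE(\gf,\Hom_\F(\lf,M_0))[-1]$ and $K''$ to $\CE(\gf,M_\sym)$. In particular, $\HH^n(K(M))=0$ for $n\ge\dim\gf+2$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) follows from Lemmas \ref{leibcartan} and \ref{brst}.

(b): Put $N:=\CL(\lf,M)$, $J_1:=\Lambda\gf^*\otimes N^{>0}$, and $J_2:=\Lambda\gf^*\otimes\lf^*\otimes N$. Both $J_2$ and $J:=J_1\oplus J_2$ are submodules of $K(M)$, and $K(M)/J=\CE(\gf,M)$. The component $J_1\to J_2$ of $D$ is
$$\kappa\otimes1-\sum_iv^i\otimes\iota_{l_i}\,.$$
For $n\ge1$ the map $f\mapsto\sum_iv^i\otimes\iota_{l_i}f$ is a bijection $N^n\to\lf^*\otimes N^{n-1}$. So the second term is bijective and preserves the degree in $\Lambda\gf^*$, whereas the first term lowers this degree. Their difference is therefore bijective. Thus $J$ is the cone of an isomorphism and is acyclic.

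(c) follows from (b) by applying the exact functor $K$ to the sequence in Lemma~\ref{leibcartan}.
\end{proof}

We obtain a non-vanishing and a vanishing criterion for arbitrary Leibniz algebras. For part (a) in the case of Lie algebras compare \cite[Theorem 2.6]{FW1}.

\begin{cor}\label{gap}
Let $M$ be an $\lf$-bimodule.
\begin{enumerate}
\item[{\rm (a)}] If $M$ is symmetric, then $\HL^\bullet(\lf,M)$ and $\HH^\bullet(\gf,M)$ are either both zero, or they have the same lowest non-zero degree and are isomorphic in that degree.
\item[{\rm (b)}] If $k\ge1$ and $\HL^n(\lf,M)=0$ for $k\le n\le k+\dim\gf$, then $\HL^n(\lf,M)=0$ for every $n\ge k$.
\end{enumerate}
\end{cor}

\begin{proof}
Replace $K(M)$ by the module $W\otimes H$ of Lemma \ref{brst}. The lowest non-zero component of $H$ consists of cocycles and is the lowest non-zero component of $W\otimes H$. This gives (a). For (b), let $n:=k+\dim\gf+1$. Then
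$$D(H^n)\subseteq\bigoplus_{j=2}^{\dim\gf+2}W^j\otimes H^{n+1-j}=0\,.$$
By minimality, $H^n$ embeds into $\HH^n(K(M))$, which is zero by Theorem \ref{model}\,(c). Now replace $k$ by $k+1$ and repeat.
\end{proof}

The coinduced module $U(\gf)^*$ has one-dimensional cohomology, concentrated in degree zero. Evaluation at $1$ is therefore a quasi-isomorphism $\CE(\gf,U(\gf)^*)\to\F$ of $W$-modules, and we get
\begin{equation}\label{universal}
\HL^\bullet(\lf,U(\gf)^*_s)\cong\Tor^W(\F,\F)\,.
\end{equation}
In particular, Lemma \ref{brst} provides a minimal resolution of $\F$ over $W$.


\section{Leibniz algebras with periodic cohomology}\label{per}


We say that $\lf$ has \emph{periodic cohomology} if for every $\lf$-bimodule $M$ the sequence of vector spaces $\HL^n(\lf,M)$ is eventually periodic up to isomorphism. The period is allowed to depend on $M$.

The next lemma is an algebraic counterpart of a theorem of McCleary on loop spaces \cite{Mc}. We include a proof that is valid in every characteristic. The use of derivations in it is due to Gulliksen \cite{G}.

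\begin{lem}\label{sphere}
Let $B$ be a finite-dimensional commutative cochain algebra with Euler characteristic zero and $\HH^1(B)=0$. Then the homogeneous components of $\Tor^B(\F,\F)$ are finite-dimensional. If their dimensions are bounded, then $\dim\HH^\bullet(B)=2$.
\end{lem}

\begin{proof}
The usual inductive construction of a minimal model \cite[Section 12]{FHT} works over any field. It gives a quasi-isomorphism $R\to B$, where $R$ is free commutative on generators $v_1,v_2,\dots$ of degrees $2\le|v_1|\le|v_2|\le\cdots$, finitely many in each degree, and $\dl v_k$ is a sum of products of at least two earlier generators. Put $R_k:=R/(v_1,\dots,v_k)$.

Starting with $X_0:=R$, we construct surjective quasi-isomorphisms $X_k\to R_k$. Lift the cocycle $v_k\in R_{k-1}$ to a cocycle $z_k\in X_{k-1}$, and let $X_k:=X_{k-1}\langle y_k\rangle$ with $\dl y_k=z_k$. Here $y_k$ is an exterior variable if $|v_k|$ is even and a divided power variable if $|v_k|$ is odd. Both maps $X_k\to R_{k-1}\langle y_k\rangle\to R_k$ are quasi-isomorphisms, the second one because $R_{k-1}$ is semi-free over the subalgebra generated by $v_k$. Thus $X:=\bigcup_kX_k$ is a semi-free resolution of $\F$ over $R$, with the monomials $y^{(I)}=y_1^{(i_1)}y_2^{(i_2)}\cdots$ as a basis. This proves the first assertion.

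We claim that $X$ is minimal. The derivation $\partial/\partial y_k$ of $X_k$ commutes with $\dl$ in the graded sense. It extends to a derivation $\vartheta_k$ of $X$ with the same property. Indeed, suppose that $\vartheta_k$ is defined on $X_{j-1}$ for some $j>k$. Then $\vartheta_k(z_j)$ is a cocycle of degree $|y_j|+1-|y_k|>0$, so $(-1)^{|y_k|}\vartheta_k(z_j)=\dl w$ for some $w\in X$, and we put $\vartheta_k(y_j^{(i)}):=w\,y_j^{(i-1)}$. Let $\varepsilon:X\to\F$ be the augmentation. The cocycle $\varepsilon\vartheta_1^{i_1}\vartheta_2^{i_2}\cdots$ of $\Hom_R(X,\F)$ takes the value $\pm1$ on $y^{(I)}$. It vanishes on $y^{(J)}$ if $j_k<i_k$ at the largest index $k$ where $I$ and $J$ differ. Hence these cocycles form a basis of $\Hom_R(X,\F)$ in each degree, which proves the claim.

So the monomials $y^{(I)}$ form a basis of $\Tor^B(\F,\F)$. If the dimensions are bounded, then at most one generator of $R$ is odd. There is exactly one, say $v$, because the Euler characteristic is zero. Write $R=R'\oplus R'v$, where $R'$ is the polynomial algebra on the even generators. For $a\in R'$ we have $\dl a=bv$ with $b\in R'$, and $0=\dl^2a=b\,\dl v$. If $\dl v\ne0$, then $\dl R'=0$ and $\HH^\bullet(R)=R'/(\dl v)$ has positive Euler characteristic, which is impossible. Thus $\dl v=0$, and no non-zero element of $R'$ is a coboundary. An even generator of lowest degree would be a cocycle for degree reasons, and its powers would make $\HH^\bullet(R)$ infinite-dimensional. Therefore $R=\F\oplus\F v$.
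\end{proof}

\begin{thm}\label{periodic}
Let $\lf$ be a Leibniz algebra over an arbitrary field $\F$, and put $\gf:=\lf_\lie$. Then the following statements are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\lf$ has periodic cohomology.
\item[{\rm (ii)}] There is an even integer $q$ with $2\le q\le\dim\gf+1$ such that the functors $\HL^n(\lf,-)$ and $\HL^{n-q}(\lf,-)$ on $\lf$-bimodules are isomorphic for every $n\ge\dim\gf+2$.
\item[{\rm (iii)}] $\dim\HH^\bullet(W(\lf))=2$.
\item[{\rm (iv)}] The map $\kappa:\bigoplus_{n\ge1}\HH^n(\gf,\F)\to\bigoplus_{n\ge0}\HH^n(\gf,\lf^*)$ satisfies
$$\dim\Ker(\kappa)+\dim\Coker(\kappa)=1\,.$$
\end{enumerate}
If $\lf$ is solvable or $\F$ has prime characteristic, then they are also equivalent to:
\begin{enumerate}
\item[{\rm (v)}] For every finite-dimensional $\lf$-bimodule $M$ the numbers $\dim\HL^n(\lf,M)$ are bounded.
\end{enumerate}
\end{thm}

\begin{proof}
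The equivalence of (iii) and (iv) follows from \eqref{les}, and (ii) implies both (i) and (v). By \eqref{universal} and Lemma \ref{sphere}, (i) implies (iii).

Assume (iii), and let $z$ be a cocycle spanning $\HH^+(W)$. Its degree $q+1$ is odd because the Euler characteristic is zero, and $3\le q+1\le\dim\gf+2$. The inclusion $\Lambda(z)\subseteq W$ is a quasi-isomorphism. Let $P$ be a semi-free resolution of $K(M)$ over $\Lambda(z)$. By Theorem \ref{model}\,(a), the cohomology of $P/zP$ is $\ov\HL{}^\bullet(\lf,M)$. As $zP\cong(P/zP)[-q-1]$, we obtain a long exact sequence
\begin{equation}\label{gysin}
\to\HH^n(K(M))\to\ov\HL{}^n(\lf,M)\to\ov\HL{}^{n-q}(\lf,M)\to\HH^{n+1}(K(M))\to
\end{equation}
that is natural in $M$. Now (ii) follows from Theorem \ref{model}\,(c).

It remains to deduce (iii) from (v). Under the additional hypothesis there is a $\gf$-module $I$ which is a union of finite-dimensional submodules and satisfies $\HH^0(\gf,I)\ne0$ and $\HH^n(\gf,I)=0$ for $n>0$. For solvable $\gf$ in characteristic zero, start with $\F$ and repeatedly apply Koszul's theorem \cite{Ko} that a cohomology class of positive degree with values in a finite-dimensional module becomes zero in a larger finite-dimensional module. In prime characteristic, $U:=U(\gf)$ is free of finite rank over a central polynomial subalgebra $Z$ whose variables lie in the augmentation ideal \cite[Section 3 of Chapter VI]{J}. Let $\mf$ be the ideal of $Z$ generated by the variables. Then $\HH^n(\gf,(U/\mf^kU)^*)$ is dual to $\Tor_n^Z(Z/\mf^k,\F)$, which for $n>0$ is concentrated in internal degree $k+n-1$. So the transition maps vanish for $n>0$, and we can take $I:=\bigcup_k(U/\mf^kU)^*$.

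Let $W\otimes E$ be the minimal resolution of $\F$, and choose $0\ne m\in\HH^0(\gf,I)$. Since $\CE(\gf,I)$ is exact in positive degrees, the assignment $1\mapsto m$ extends, by induction on the degree in $E$, to a homomorphism $\varphi:W\otimes E\to\CE(\gf,I)$. It vanishes on $E^n$ for $n>\dim\gf$, and each $E^n$ is finite-dimensional. Hence $\varphi$ takes values in $\CE(\gf,M)$ for a finite-dimensional submodule $M$ of $I$. A linear form on $M$ with value $1$ at $m$ defines a homomorphism of $W$-modules $\CE(\gf,M)\to\F$ whose composite with $\varphi$ is a quasi-isomorphism. By Theorem \ref{model}\,(b), $\Tor^W(\F,\F)$ is then a direct summand of $\HL^\bullet(\lf,M_s)$, and Lemma \ref{sphere} yields (iii).
\end{proof}

\begin{cor}\label{two}
Let $\lf$ be a Leibniz algebra with periodic cohomology over a field of characteristic zero. Then $\lf$ is solvable or has a three-dimensional Levi factor. If $\lf$ is a Lie algebra or is not solvable, then Theorem {\rm \ref{periodic}\,(ii)} holds with $q=2$.
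\end{cor}

\begin{proof}
If $\ssf$ is a retract of $\lf$, then $\HH^\bullet(W(\ssf))$ embeds into $\HH^\bullet(W(\lf))$. A non-solvable $\lf$ retracts onto a Levi factor $\ssf$ (see \cite{Ba}). By Whitehead's theorem and \eqref{les}, $\HH^\bullet(W(\ssf))\cong\HH^\bullet(\ssf,\F)$. This space is non-zero in degree three and has dimension $2^{\mathrm{rank}\,\ssf}$, so $\ssf$ has rank one. A solvable Lie algebra retracts onto the one-dimensional Lie algebra, whose truncated Weil algebra has cohomology in degrees zero and three. In both cases the cocycle $z$ in the previous proof has degree three.
\end{proof}

\noindent {\bf Example A.} Let $\mathfrak{n}$ be a positively graded Lie algebra in characteristic zero, and let $h$ be the derivation that multiplies by the degree. For $\gf:=\F h\ltimes\mathfrak{n}$, the components of $W(\gf)$ of non-zero $h$-weight are acyclic by \eqref{les}, and the component of weight zero is $W(\F h)$. So $\gf$ has periodic cohomology. Thus a list of all Leibniz algebras with periodic cohomology would involve every positively graded Lie algebra, whereas condition (iv) is a finite computation in linear algebra.


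\section{Cohomology of graded Lie algebras}\label{graded}


In this section $\F$ has characteristic zero. For a finite-dimensional $\gf$-module $M$ let $p_M(t)$ denote the Poincar\'e polynomial of $\HH^\bullet(\gf,M)$. Hypothesis (i) below is satisfied by parabolic subalgebras of reductive Lie algebras and by their nilradicals, by two-step nilpotent and free nilpotent Lie algebras, and by the semidirect product of a reductive Lie algebra with any finite-dimensional module. Hypothesis (ii) says that $\lf$ is a hemi-semidirect product of $\gf$ with a module, and it is automatic for Lie algebras.

\begin{thm}\label{formula}
Let $\lf$ be a Leibniz algebra over a field of characteristic zero, and put $\gf:=\lf_\lie$. Suppose that
\begin{enumerate}
\item[{\rm (i)}] $\gf$ has a grading $\gf=\bigoplus_{i\ge0}\gf_i$ such that $\gf_0$ is a reductive Lie algebra, possibly zero, and
\item[{\rm (ii)}] $\pi:\lf\to\gf$ has a $\gf$-linear section.
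\end{enumerate}
Then for every finite-dimensional $\gf$-module $M$ we have
$$P_{\lf,M_s}(t)=\frac{p_M(t)}{p_\F(t)-t\,p_{\lf^*}(t)}\,.$$
Moreover, $(p_\F(t)-t\,p_{\lf^*}(t))\,P_{\lf,M}(t)$ is a polynomial for every finite-dimensional $\lf$-bimodule $M$.
\end{thm}

\begin{proof}
The proof has four steps. We first split off the semi-simple part, as in \cite{HS}. Write $\gf_0=\ssf\oplus\zf$ with $\ssf$ semi-simple and $\zf$ central, and put $\rf:=\zf\oplus\bigoplus_{i>0}\gf_i$, so that $\gf=\ssf\ltimes\rf$. Then $\CE(\gf,M)$ is the total complex of $\CE(\ssf,\CE(\rf,M))$. Put $\ov\CE(M):=\CE(\rf,M)^\ssf$. By Whitehead's theorem, the inclusion
\begin{equation}\label{hs}
\CE(\ssf,\F)\otimes\ov\CE(M)\to\CE(\gf,M)
\end{equation}
is a quasi-isomorphism. Hence $p_M$ is the product of the Poincar\'e polynomial of $\HH^\bullet(\ssf,\F)$ and the Poincar\'e polynomial $\ov p_M$ of the cohomology of $\ov\CE(M)$.

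The space $\ov W:=\ov\CE(\F)\oplus\ov\CE(\lf^*)[-2]$ is a cochain subalgebra of $W$. Together with the projection $\lf\to\ssf$ it gives a homomorphism
\begin{equation}\label{factor}
W(\ssf)\otimes\ov W\to W\,,
\end{equation}
where $W(0):=\F$. It maps the ideal $W(\ssf)\otimes\ov\CE(\lf^*)[-2]$ into $\CE(\gf,\lf^*)[-2]$. Since $W(\ssf)\to\CE(\ssf,\F)$ is a quasi-isomorphism, \eqref{hs} shows that both this restriction and the induced map of quotients are quasi-isomorphisms. Thus \eqref{factor} is a quasi-isomorphism.

Secondly, we show that $\kappa:\HH^n(\ov\CE(\F))\to\HH^{n-1}(\ov\CE(\lf^*))$ is injective for $n\ge1$. By (ii), $\gf^*$ is a direct summand of $\lf^*$, so we may assume $\lf=\gf$. Give $\gf_i^*$ the weight $i$. Both $\partial$ and $\kappa$ preserve weights. The derivation $\delta$ of $\gf$ that multiplies $\gf_i$ by $i$ is a cocycle in $\ov\CE{}^1(\gf)$. The cup product with $\delta$ is the map
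$$\ov\CE{}^{n-1}(\gf^*)\to\ov\CE{}^n(\F)\,,\qquad\omega\otimes\xi\mapsto(\xi\circ\delta)\wedge\omega\,.$$
It passes to cohomology, and its composite with $\kappa$ is multiplication by the weight. So $\kappa$ is injective on cohomology in positive weights. In weight zero both complexes have zero differential, and $\kappa$ is the injective map $\Lambda^n\zf^*\to\Lambda^{n-1}\zf^*\otimes\zf^*$.

Thirdly, it follows that $\HH^+(\ov W)$ is the cokernel of $\kappa$. It is therefore represented isomorphically by a graded space $Z$ of cocycles in the square-zero ideal $\ov\CE(\lf^*)[-2]$. The Poincar\'e polynomial of $Z$ is $z(t)=t^2\ov p_{\lf^*}-t(\ov p_\F-1)$, so that
\begin{equation}\label{denominator}
1-z(t)/t=\ov p_\F(t)-t\,\ov p_{\lf^*}(t)\,.
\end{equation}
The subalgebra $W':=\F\oplus Z$ has zero differential and $Z^2=0$, and $W(\ssf)\otimes W'\to W$ is a quasi-isomorphism. Moreover, $Z$ annihilates $\CE(\gf,M)$. Theorem \ref{model}\,(b), \eqref{hs}, and the K\"unneth formula give
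\begin{align*}
\HL^\bullet(\lf,M_s)&\cong\Tor^{W(\ssf)}(\F,\CE(\ssf,\F))\otimes\Tor^{W'}(\F,\ov\CE(M))\\
&\cong T(Z[1])\otimes\HH^\bullet(\ov\CE(M))\,.
\end{align*}
Here the first Tor is $\F$, and $T(Z[1])$ is the bar construction of $W'$, whose differential is zero. In view of \eqref{denominator} this proves the formula.

Finally, let $M$ be a finite-dimensional bimodule, and let $N$ be the derived tensor product of $W'$ and $K(M)$ over $W(\ssf)\otimes W'$. By Theorem \ref{model}\,(c) and \eqref{hs}, $N$ has finite-dimensional cohomology. By Theorem \ref{model}\,(a), its minimal resolution is $W'\otimes H$ with $H\cong\ov\HL{}^\bullet(\lf,M)$. The only non-zero component of the differential of this resolution is a map $H\to Z\otimes H$ of degree one, which must have finite-dimensional kernel and cokernel. Hence $(1-z(t)/t)P_{\lf,M}(t)$ is a polynomial.
\end{proof}

\noindent {\bf Remark 1.} The last two steps, with $\ssf=0$, show that the conclusions of Theorem~\ref{formula} hold over any field and for any $\lf$ for which the map $\kappa$ in Theorem \ref{periodic}\,(iv) is injective.
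\vspace{.3cm}

For solvable algebras the formula yields a precise version of Dixmier's non-vanishing theorem \cite{D}.

\begin{cor}\label{monotone}
Let $\lf$ be a solvable Leibniz algebra that satisfies the hypotheses of Theorem {\rm \ref{formula}}, and let $M$ be a finite-dimensional $\gf$-module. Then $\dim\HL^n(\lf,M_s)$ is a non-decreasing function of $n$. It is non-zero if, and only if, $\HH^k(\gf,M)\ne0$ for some $k\le n$.
\end{cor}

\begin{proof}
Write $\gf=\F x\oplus\mathfrak{a}$ with an ideal $\mathfrak{a}$. The kernel and the cokernel of $x$ on $\HH^k(\mathfrak{a},M)$ have the same dimension, so the Hochschild-Serre spectral sequence gives $p_M=(1+t)a(t)$, where $a$ has non-negative coefficients. A $\gf$-linear section of $\pi$ is a homomorphism, and so $\lf$ retracts onto $\F x$. Thus $\HH^3(W)\ne0$, and $z(t)/t=t^2+b(t)$, where $b$ has non-negative coefficients and no constant term. Consequently,
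$$(1-t)P_{\lf,M_s}(t)=a(t)\Bigl(1-\frac{b(t)}{1-t^2}\Bigr)^{-1}$$
has non-negative coefficients. The second assertion follows from Corollary \ref{gap}\,(a).
\end{proof}

\noindent {\bf Example B.} For the three-dimensional Heisenberg algebra $\gf$ one has $p_\F=1+2t+2t^2+t^3$, $p_\gf=1+4t+5t^2+2t^3$, and $p_{\gf^*}=2+5t+4t^2+t^3$. Hence
$$P_{\gf,\F}(t)=\frac{1+t+t^2}{1-t-2t^2-t^3}\,,\qquad P_{\gf,\gf_\ad}(t)=\frac{1+3t+2t^2}{1-t-2t^2-t^3}\,.$$

\noindent {\bf Example C.} Let $\gf=\F h\ltimes V$, where $V$ is abelian of dimension two and $h$ acts diagonally with eigenvalues $1$ and $\lambda$. For $M=\F$ and $M=\gf^*$ we have $\HH^\bullet(\gf,M)\cong\HH^\bullet(\F h,\F)\otimes\HH^\bullet(V,M)^h$, and we find:
$$\begin{array}{c|c|c|c}
\lambda&p_\F/(1+t)&p_{\gf^*}/(1+t)&P_{\gf,\F}(t)\\ \hline
0&1+t&2+2t&1/(1-2t)\\
-1&1+t^2&1+t&(1+t^2)/(1-t)\\
-2,\ -1/2&1&1+t^2&1/(1-t-t^3)\\
\mbox{otherwise}&1&1&1/(1-t)
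\end{array}$$
As $\kappa$ is injective, condition (iv) of Theorem \ref{periodic} reads $p_\F(1)=p_{\gf^*}(1)$. So $\gf$ has periodic cohomology exactly when $\lambda\notin\{0,-2,-1/2\}$.


\section{Cohomology of supersolvable Leibniz algebras}\label{supersolvable}


We now show that rationality can fail without hypothesis (ii) of Theorem \ref{formula}. Let $\F$ have characteristic zero, let $X$ be a vector space of dimension $m$, and let $Q\subseteq S^2X$ be a subspace of dimension $r$. We identify $S^2X$ with the space of symmetric tensors in $X\otimes X$ by means of the multiplication map, and we denote the Hilbert series of the quadratic algebra $T(X)/(Q)$ by $E_Q(t)$.

Let $V:=X\oplus\F y$ be abelian, and let $\gf:=\F h\ltimes V$, where $[h,x]=x$ for $x\in X$ and $[h,y]=-y$. The commutative algebra
$$A:=S(X)/(Q,S^3X)\otimes\F[y]/(y^2)$$
is bigraded by the degrees in $X$ and in $y$. It is a $\gf$-module on which $V$ acts by multiplication and $h$ acts in bidegree $(i,j)$ by the scalar $i-j$. Define $\pi:A\to\gf$ by $\pi(1):=h$, by $\pi(v):=[v,h]$ for $v\in V$, and by zero in total degree at least two. This is a $\gf$-linear surjection. Let $\lf_Q$ be the space $A$ with the resulting Leibniz multiplication $(a,b)\mapsto\pi(a)\cdot b$.

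Every bihomogeneous ideal of the commutative algebra $A$ is an ideal of $\lf_Q$, and there is a complete flag of such ideals. Hence $\lf_Q$ is supersolvable. Its dimension is $(m+1)(m+2)-2r$.

Let $W$ be the truncated Weil algebra of $\pi$, and identify $V^*$ with the annihilator of $h$ in $\gf^*$. The $h$-invariants
$$R:=(\Lambda V^*\otimes(\F\oplus A^*))^h\,,\qquad N:=\CE(V,A^*)^h$$
form a cochain subalgebra of $W$ and an $R$-submodule of $\CE(\gf,A^*)$, respectively. Note that $R^1=0$. On $R$ and $N$ the degrees in $X^*$ and in $y^*$ agree, and we call their common value the \emph{level}. The level is additive under products, is preserved by the differentials, and is at most two. Let $u\in A^*$ be the linear form of level zero with $u(1)=1$.

\begin{lem}\label{ring}
With the above notation the following statements hold:
\begin{enumerate}
\item[{\rm (a)}] The algebra $B:=\HH^\bullet(R)$ is concentrated in degrees $0$, $2$, and $4$, with $B^2=X^*\oplus\F u$ and $B^4=Q^*$. We have $uB^2=0$, and the product $X^*\otimes X^*\to Q^*$ is a non-zero multiple of the restriction map.
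\item[{\rm (b)}] The cochain algebra $R$ is quasi-isomorphic to $B$.
\item[{\rm (c)}] The $R$-module $N$ is quasi-isomorphic to the trivial module $\F\oplus Q^*[-2]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): The space $\HH^\bullet(V,A^*)$ is dual to
$$\Tor^{S(X)}_\bullet(\F,S(X)/(Q,S^3X))\otimes\Tor^{\F[y]}_\bullet(\F,\F[y]/(y^2))\,.$$
The second factor consists of $\Tor_0=\F$ in internal degree zero and $\Tor_1=\F$ in internal degree two. The components of the first factor in these two internal degrees are $\Tor_0=\F$ and $Q\subseteq\Tor_1$. Hence $\HH^\bullet(N)$ consists of $\F$ in degree and level zero and of $Q^*$ in degree and level two. Now $N[-2]$ is an ideal of $R$ with quotient $(\Lambda V^*)^h=\F\oplus(X^*\wedge y^*)$. The connecting homomorphism vanishes, since $X^*\wedge y^*$ has level one. This gives the additive structure of $B$, naturally in $(X,Q)$. As $B^4$ has level two, $uB^2=0$.

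To find the remaining products, first take $X=\F x$ and $Q=\F x^2$. Let $\xi,\eta$ be the basis of $V^*$ dual to $x,y$, and let $u,\alpha,\beta,\gamma$ be the basis of $A^*$ dual to $1,x,y,xy$. Then $\kappa\xi=-\alpha$ and $\kappa\eta=\beta$, and
$$\dl_W(\xi\eta)=-\eta\alpha-\xi\beta=\dl_W\gamma\,.$$
So $\xi\eta-\gamma$ is a cocycle. Its square $-2\xi\eta\gamma$ spans the whole component of $R$ of level two and is therefore not a coboundary. In general, every $\phi\in X^*$ defines a map of pairs $(X,Q)\to(\F x,\F x^2)$. By naturality, $\phi^2\in Q^*$ is $c$ times evaluation at $\phi$, where $c\ne0$ does not depend on $\phi$. Polarization finishes the proof of (a).

(b): For $n=3,4$ let $Y^n$ be a complement of the cocycles in $R^n$. The subcomplex $J:=Y^3\oplus\dl_WY^3\oplus Y^4\oplus R^{\ge5}$ is acyclic by (a), and it is an ideal because $R^1=0$. The component of $R/J$ of degree four is $B^4$. Together with $\F$ and the cocycles of degree two it forms a subalgebra isomorphic to $B$, and the maps $R\to R/J\leftarrow B$ are quasi-isomorphisms.

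(c): Let $R\otimes E$ be the minimal resolution of $\F$. We extend $1\mapsto u\in N^0$ to a homomorphism $R\otimes E\to N$ by induction on the degree in $E$. The obstruction to defining it on $e\in E^n$ lies in $\HH^{n+1}(N)$, which is zero unless $n=1$. For $n=1$ the obstruction is represented by an element of $R^2\cdot u$. This has level at most one, so the obstruction vanishes as well. The component $N_2$ of $N$ of level two is a submodule annihilated by $R^+$, with cohomology $Q^*[-2]$. The sum $(R\otimes E)\oplus N_2\to N$ is the required quasi-isomorphism.
\end{proof}

We will need the following theorem of L\"ofwall \cite[Theorem 2.3]{L}. Let $B=\F\oplus B_1\oplus B_2$ be a finite-dimensional commutative graded algebra generated by $B_1$, and let $B^!$ be the quotient of $T(B_1^*)$ by the ideal generated by the image of $B_2^*\to B_1^*\otimes B_1^*$. If $B(t)$ and $B^!(t)$ denote the Hilbert series, then
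\begin{equation}\label{lofwall}
\Bigl(\sum_{i,j}\dim\Tor^B_i(\F,\F)_j\,a^ib^j\Bigr)^{-1}=\frac{1+a^{-1}}{B^!(ab)}-a^{-1}B(-ab)\,.
\end{equation}

\begin{thm}\label{realization}
Let $X$ be an $m$-dimensional vector space over a field of characteristic zero, and let $Q$ be an $r$-dimensional subspace of $S^2X$. Then the supersolvable Leibniz algebra $\lf_Q$ satisfies
$$P_{\lf_Q,\F}(t)=1+\frac{t\,(1+rt^2)}{(1+t)E_Q(t)^{-1}-2t+mt^2-rt^3}\,.$$
\end{thm}

\begin{proof}
By \eqref{shift} we have $P_{\lf_Q,\F}=1+t\,P_{\lf_Q,A^*_s}$. The components of non-zero $h$-weight in $\CE(\gf,\F)$ and $\CE(\gf,A^*)$ are acyclic. So the inclusions $W^h\subseteq W$ and $\CE(\gf,A^*)^h\subseteq\CE(\gf,A^*)$ are quasi-isomorphisms. Let $\chi\in\gf^*$ be given by $\chi(h)=1$ and $\chi(V)=0$. Then $W^h=R\oplus\chi R$ with $\dl_W\chi=u$. Thus $W^h$ is semi-free over $R$, and $\CE(\gf,A^*)^h=W^h\otimes_RN$. Theorem \ref{model}\,(b), \eqref{basechange}, and Lemma \ref{ring} now yield
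$$\HL^\bullet(\lf_Q,A^*_s)\cong\Tor^R(\F,N)\cong\Tor^B(\F,\F)\otimes(\F\oplus Q^*[-2])\,.$$

Put $B_j:=B^{2j}$. By Lemma \ref{ring}\,(a), $B^!$ is the free product of $T(X)/(Q)$ and a polynomial algebra in one variable, so $B^!(t)^{-1}=E_Q(t)^{-1}-t$. The space $\Tor^B_i(\F,\F)_j$ contributes to the differential Tor in degree $2j-i$. Substituting $a=t^{-1}$ and $b=t^2$ in \eqref{lofwall}, we find that the inverse of the Poincar\'e series of $\Tor^B(\F,\F)$ is
$$(1+t)\bigl(E_Q(t)^{-1}-t\bigr)-t\bigl(1-(m+1)t+rt^2\bigr)\,.$$
This is the denominator in the statement.
\end{proof}

\begin{cor}\label{transcendental}
Over every field $\F$ of characteristic zero there is a supersolvable Leibniz algebra $\lf$ of dimension $36$ such that $\sum_{n\ge0}\dim\HL^n(\lf,\F)\,t^n$ is transcendental over $\mathbb{Q}(t)$. In particular, the numbers $\dim\HL^n(\lf,\F)$ satisfy no linear recurrence with constant coefficients.
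\end{cor}

\begin{proof}
Let $X$ have the basis $x_1,\dots,x_6$, and let $Q$ be spanned by the ten quadrics
\begin{gather*}
x_1x_2\,,\quad x_2x_4\,,\quad x_2x_5\,,\quad x_1x_6\,,\quad x_3x_6\,,\quad x_5x_6\,,\\
x_2^2+2x_1x_3\,,\quad x_3^2+2x_1x_4\,,\quad x_4^2+2x_3x_5\,,\quad x_4x_5+x_2x_6\,.
\end{gather*}
Then $T(X)/(Q)$ is the algebra $\mathcal{S}^!$ of \cite{LLR}. According to \cite[Theorem 1]{LLR}, its Hilbert series is the transcendental series
$$E_Q(t)=\frac{1}{(1+t)(1-2t)^2(1-3t+t^2)}\prod_{k\ge2}\frac{(1+t^{2k-1})^2}{(1-t^{2k})^2}\,.$$
By Theorem \ref{realization}, $E_Q$ and $P_{\lf_Q,\F}$ generate the same field over $\mathbb{Q}(t)$. Finally, $\dim\lf_Q=7\cdot8-20=36$.
\end{proof}

\noindent {\bf Remark 2.} The total degree on $A$ is a grading of $\lf_Q$ whose component of degree zero is the one-dimensional Lie algebra. So $\lf_Q$ satisfies hypothesis (i) of Theorem~\ref{formula}, and hypothesis (ii) cannot be omitted. We do not know whether the Poincar\'e series $P_{\gf,\F}(t)$ is rational for every finite-dimensional Lie algebra $\gf$.


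\section{Applications}\label{appl}


Our first application extends the periodicity in \cite[Theorem 4.3]{FW2} from the one-dimensional Lie algebra to a class that contains all Leibniz algebras with one generator.

\begin{thm}\label{cyclic}
Let $\lf$ be a Leibniz algebra with $\dim\lf_\lie=1$, and let $M$ be an $\lf$-bimodule. Then $\HL^{n+2}(\lf,M)\cong\HL^n(\lf,M)$ for every $n\ge1$. If $M$ is finite-dimensional, then $\dim\HL^n(\lf,M)$ is the same for all $n\ge1$.
\end{thm}

\begin{proof}
Here $\lf\lf=\leib(\lf)$ has codimension one. So $\HH^0(\gf,\lf^*)$ is one-dimensional, and hence so is $\HH^1(\gf,\lf^*)$. By \eqref{les}, $\HH^\bullet(W)$ is two-dimensional and lives in degrees zero and three. The first assertion follows from Theorem \ref{periodic} with $q=2$.

Let $M$ be finite-dimensional, and put $b_n:=\dim\ov\HL{}^n(\lf,M)$. By \eqref{gysin}, the spaces $\HH^n(K(M))$ for $n=0,1,2$ have dimensions $b_0$, $b_1$, and $b_2-b_0$. By Theorem \ref{model}\,(c), the others vanish and the Euler characteristic is zero. Hence $b_1=b_2$.
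\end{proof}

This proves the conjectures on the adjoint cohomology in Examples C and D of \cite{FW2}.

\begin{cor}\label{conjectures}
Let $\mathfrak{N}=\F e\oplus\F f$ and $\mathfrak{A}=\F h\oplus\F e$ be the Leibniz algebras whose only non-zero products of basis elements are $ff=e$ and $he=e$, respectively. Then $\dim\HL^n(\mathfrak{N},\mathfrak{N}_\ad)=1$ for every $n\ge0$, and $\HL^n(\mathfrak{A},\mathfrak{A}_\ad)=0$ for every $n\ge1$.
\end{cor}

\begin{proof}
We have $\HL^0(\mathfrak{N},\mathfrak{N}_\ad)=\F e$. In positive degrees, Theorem \ref{cyclic} reduces the claim to degree one, where the cohomology consists of the derivations modulo the left multiplications. A derivation of $\mathfrak{N}$ is determined by its value on $f$, which is arbitrary, and the left multiplications form a line. Every derivation of $\mathfrak{A}$ is a multiple of the left multiplication by $h$.
\end{proof}

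Pirashvili \cite{P2} conjectured that a finite-dimensional complex Lie algebra whose Leibniz homology with trivial coefficients vanishes in all positive degrees is semi-simple (see also \cite{BW}). Semi-simple Leibniz algebras have this vanishing property \cite[Section 4]{FW1}. Our last result shows that it does not characterize them.

\begin{pro}\label{acyclic}
Over every field $\F$ of characteristic zero there is a non-semi-simple Leibniz algebra $\lf$ of dimension $30$ with $\HL^n(\lf,\F)=0$ for every $n\ge1$.
\end{pro}

\begin{proof}
Let $\ssf:=\mathfrak{sl}_2(\F)$, let $V$ be its natural module, and put $\gf:=\ssf\ltimes V$. Then $\lf:=S(V)/(S^4V)\otimes\ssf$ is a $\gf$-module of dimension $30$, with $V$ acting on the first factor. Letting $S(V)$ act on $\gf$ by the adjoint representation, we get a $\gf$-linear surjection $\pi:\lf\to\gf$, $a\otimes s\mapsto a\cdot s$. The resulting Leibniz algebra has the quotient $\gf$ and is therefore not semi-simple.

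The space $\HH^\bullet(V,\lf^*)$ is dual to $\Tor_\bullet^{S(V)}(\F,S(V)/(S^4V))\otimes\ssf$. As an $\ssf$-module, the first factor is $\F\oplus S^4V\oplus S^3V$, which does not contain $\ssf\cong S^2V$. So $\HH^\bullet(V,\lf^*)^\ssf=0$, and $\HH^\bullet(\gf,\lf^*)=0$ by \eqref{hs}. Now \eqref{shift} and Corollary \ref{gap}\,(a) give $\HL^{n+1}(\lf,\F)\cong\HL^n(\lf,\lf^*_s)=0$ for every $n\ge0$.
\end{proof}


\end{document}
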